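\documentclass[prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact vector-meson-dominance representation and optimal bounds\\ for the $Q^2$-evolution of nucleon-to-resonance transition form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vector-meson-dominance (VMD) models describe nucleon-to-resonance form factors by a few narrow poles, superconvergence relations and a phenomenological logarithm. We replace this ansatz by an exact representation. A form factor whose spectral function changes sign $K-1$ times equals a polynomial times $K$ dressed propagators with positive spectral densities. Perturbative QCD fixes the degree of the polynomial, and all its logarithms reside in the last propagator. We bound the relative error of the narrow-meson approximation uniformly in $Q^2$. For the least number of sign changes compatible with QCD we solve the extrapolation problem: for any number of data points, the optimal upper and lower bounds are rational functions of an explicit form. No meson masses, widths or positions of the sign changes are needed. Under this minimality hypothesis, the photon point and two CLAS points give $0.31\leqslant G_M^*/3G_D\leqslant0.38$ for the $N\Delta(1232)$ transition at $Q^2=12\text{ GeV}^2$. The experimental errors widen this interval to $0.26$--$0.47$.
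\end{abstract}

\maketitle

\section{Introduction}

Exclusive electroproduction has mapped the transitions of the nucleon to the $\Delta(1232)$, $N(1440)$, $N(1520)$ and $N(1535)$ over several $\text{GeV}^2$ of momentum transfer \cite{Ungaro,CLAS09,RP}. For the $\Delta(1232)$, Hall~C reached $Q^2=7.7\text{ GeV}^2$ \cite{Villano}, and the program of the upgraded JLab extends to about $12\text{ GeV}^2$ \cite{CLAS12}. Perturbative QCD (pQCD) predicts a power falloff modified by logarithms \cite{LB,Carlson}, but does not tell how the form factors get there.

Vereshkov and Volchanskiy \cite{VV} connected the two domains by a vector-meson-dominance (VMD) model. They took four or five narrow mesons, imposed the power falloff by superconvergence relations, and divided the sum by a logarithmic function. The model fits all four transitions. Narrow-pole solutions of the power constraints had been studied in Refs.~\cite{KMFF,Adam}. Three questions are left open by these models and by their successors.
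\begin{enumerate}
\item \textit{Widths and continua.} Two-meson continua are now included for the nucleon \cite{BHM,KLM} and, at low $Q^2$, for the $N\Delta$ transition \cite{Aung}. The rest of the spectrum is modeled. The error of narrow poles is estimated by varying their masses within half a width \cite{MRB}. This is not a bound, and superconvergence makes the poles cancel almost completely at high $Q^2$.
\item \textit{Logarithms.} The logarithmic functions of Ref.~\cite{VV} have singularities forbidden by the dispersion relation (Sec.~\ref{asym}). The recent model \cite{KLM} omits logarithms. Reference \cite{RSB} stresses that most analyses violate the QCD sum rules and restores them with a Regge-inspired tail, whose form is again an ansatz.
\item \textit{Extrapolation.} Fits of similar quality can predict different high-$Q^2$ behavior. Rigorous bounds are known for positive spectral functions \cite{KN,BGM}, and for the pion, using timelike data \cite{ACD} or the large-$N_c$ bootstrap \cite{AKR}. The $z$ expansion requires a bound on its coefficients \cite{HP}. For baryon transitions, positivity is excluded by superconvergence, and the region of the vector mesons is largely unphysical.
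\end{enumerate}

In this paper we answer these questions using the sign pattern of the spectral function. We prove that the VMD formula becomes exact when its poles are replaced by dressed propagators, and we bound the error made by narrow poles. We then find the exact envelope of all form factors that pass through given data and have the minimal number of sign changes. To our knowledge, neither the error bound nor the envelope has been obtained before for superconvergent form factors.

The mathematical tools have a long history. The phase representation and Markov's extremal principle are classical \cite{KN,Omnes}. Our product formula is akin to the known factorizations of generalized Nevanlinna functions \cite{DLLS,HW}. The approximation estimate for one positive spectral function is that of Ref.~\cite{BBL}. The envelope extends the Chebyshev--Markov, or multipoint Pad\'e, bounds \cite{KN,BGM} to spectral functions that change sign at unknown points, where the problem is no longer convex.

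Section~\ref{setup} states the assumptions. Section~\ref{main} derives the three results. Section~\ref{data} applies them to the first and second resonance regions, and Sec.~\ref{concl} summarizes. The appendix completes the proof of the bounds.

\section{Dispersive description of transition form factors}\label{setup}

\subsection{Form factors and assumptions}

We write $x=Q^2$ and let $F(x)$ be any transition form factor free of kinematic singularities. We use the following assumptions.

(A) \textit{Dispersion relation.} There is a finite real measure $\sigma$ such that
\begin{equation}\label{DR}
F(x)=\int_{t_0}^{\infty}\frac{d\sigma(s)}{1+x/s},\qquad t_0=4m_\pi^2 .
\end{equation}
A continuum contributes $d\sigma=\operatorname{Im}F(-s-i0)\,ds/\pi s$, and a narrow meson contributes a point mass.

(B) \textit{Finitely many sign changes.} There are points $t_0<t_1<\dots<t_{K-1}<t_K=\infty$ such that $\sigma=\sum_{k=1}^K\sigma_k$, where $\sigma_k$ has one sign and is carried by the \textit{window} $I_k=[t_{k-1},t_k]$.

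(C) \textit{pQCD asymptote.} For $x\to+\infty$,
\begin{equation}\label{pQCD}
F(x)\simeq\frac{c}{x^{p}\ln^{\gamma}(x/\Lambda^2)},\qquad c\neq0,\quad\gamma>0,
\end{equation}
with a positive integer $p$.

For the Jones--Scadron form factors $G_M^*$ and $G_E^*$ \cite{JS} one has $p=2$. The Lagrangian form factors of Ref.~\cite{VV} have $p=3$ ($F_1$, $G_1$) or $p=4$ ($F_2$, $F_3$, $G_2$).

Assumption (A) treats the resonance as a particle with real form factors and normal thresholds, as VMD models do. It neglects the anomalous cut of an unstable resonance \cite{Aung}. This reservation does not arise for elastic nucleon form factors, to which our results also apply. Assumption (B) holds if the sign changes do not accumulate at finite $s$ and stop at large $s$, as the continuation of Eq.~\eqref{pQCD} indicates. A window may contain any number of resonances and thresholds.

\subsection{Dressed propagators --- notation}

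For $0<a\leqslant b\leqslant\infty$, a \textit{dressed propagator} on $[a,b]$ is a function
\begin{equation}\label{prop}
f(x)=\int_{[a,b]}\frac{d\mu(s)}{1+x/s},
\end{equation}
where $\mu$ is a probability measure. A mass at $s=\infty$ is allowed and gives a constant. The function $f$ has no zeros off its cut, and
\begin{equation}\label{triv}
(1+x/a)^{-1}\leqslant f(x)\leqslant1,\qquad x\geqslant0 .
\end{equation}

We need two classical facts (see the appendix of Ref.~\cite{KN}). First, $f$ is a dressed propagator on $[a,b]$ if and only if
\begin{equation}\label{phase}
-\ln f(x)=\int_a^b\xi(s)k_x(s)\,ds+\int_b^\infty k_x(s)\,ds,\qquad
k_x(s)=\frac{x}{s(s+x)},
\end{equation}
for some measurable $\xi$ with $0\leqslant\xi\leqslant1$. Note that $\int_b^\infty k_x\,ds=\ln(1+x/b)$. Second, a function analytic off $(-\infty,-a]$ is a dressed propagator on $[a,\infty]$ if $f(0)=1$, $f>0$ on $(-a,\infty)$, and $\operatorname{Im}f\leqslant0$ for $\operatorname{Im}x>0$.

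\section{Form factors as products of dressed propagators}\label{main}

\subsection{Origin of the VMD formula}

A sum of $K$ narrow poles is a polynomial divided by $\prod_k(1+x/m_k^2)$. This structure survives the inclusion of arbitrary widths and continua.

\textbf{Statement 1.} \textit{Under (A) and (B),
\begin{equation}\label{fact}
F(x)=P(x)\prod_{k=1}^Kf_k(x),
\end{equation}
where $f_k$ is a dressed propagator on $I_k$ and $P$ is a real polynomial of degree at most $K-1$. If (C) also holds, then
\begin{equation}\label{deg}
\deg P=K-1-p,\qquad f_K(x)\simeq\frac{\mathrm{const}}{\ln^\gamma(x/\Lambda^2)} .
\end{equation}}

To prove Eq.~\eqref{fact}, first let $\sigma$ consist of $M$ point masses. Suppose that those of $\sigma_k$ lie at $s_{k,1}<\dots<s_{k,M_k}$ in the interior of $I_k$, with $M_k\geqslant1$. Then $F$ is rational, with a numerator of degree at most $M-1$. Neighboring poles in one window have residues of the same sign, so $F(-s)$ has a zero $z_{k,j}\in(s_{k,j},s_{k,j+1})$. Put
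\begin{equation}
f_k(x)=\prod_{j=1}^{M_k-1}(1+x/z_{k,j})\Big/\prod_{j=1}^{M_k}(1+x/s_{k,j}).
\end{equation}
This has the form \eqref{phase}, with $\xi=1$ on the intervals $(s_{k,j},z_{k,j})$ and $(s_{k,M_k},t_k)$ and $\xi=0$ elsewhere. The $f_k$ account for all $M$ poles and for $M-K$ zeros. Hence $F/\prod_kf_k$ is a polynomial of degree at most $K-1$.

A general $\sigma$ is a weak limit of such discrete measures, so that $F^{(n)}(x)\to F(x)$ for $x\geqslant0$. Each $I_k$ is compact when the point $\infty$ is included. Along a subsequence, the probability measures of all the $f_k^{(n)}$ therefore converge, and $f_k^{(n)}$ tends to a dressed propagator $f_k$. By Eq.~\eqref{triv} the limits are positive. Thus $P^{(n)}=F^{(n)}/\prod_kf_k^{(n)}$ converges at every $x\geqslant0$, and its limit is a polynomial of degree at most $K-1$. Analytic continuation gives Eq.~\eqref{fact} in the cut plane. Equation~\eqref{deg} is proved in the next subsection.

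There is also a converse. Let the measures $\mu_k$ be carried by disjoint closed intervals in increasing order, with no mass at infinity. Let $\deg P\leqslant K-1$, and let $P(-s)\neq0$ on these intervals. Expand $P(x)/\prod_k(1+x/s_k)$ in partial fractions, whose coefficients are bounded, and integrate over $\prod_kd\mu_k(s_k)$. This gives Eq.~\eqref{DR} with
\begin{equation}\label{conv}
d\sigma_k(s)=P(-s)\prod_{j\neq k}f_j(-s)\,d\mu_k(s).
\end{equation}
Each $\sigma_k$ has one sign, so the product obeys (A) and (B).

\subsection{Asymptotic behavior and logarithmic renormalization}\label{asym}

For $k<K$, the function $xf_k(x)$ tends to the finite positive number $\langle s\rangle_k=\int s\,d\mu_k$. Equations \eqref{pQCD} and \eqref{fact} then give
\begin{equation}
f_K(x)\simeq\mathrm{const}\cdot x^{e}\ln^{-\gamma}(x/\Lambda^2),\qquad e=K-1-p-\deg P .
\end{equation}
The upper bound in Eq.~\eqref{triv} excludes $e\geqslant1$. Since $\gamma>0$, the lower bound excludes $e\leqslant-1$. So $e=0$, which completes the proof of Statement~1. (For $\gamma<0$ the same argument gives $e=-1$ and $\deg P=K-p$.)

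The superconvergence relations have thus been reduced to a condition on the degree of $P$. Moreover, a single logarithmic factor common to all mesons, which is a supposition in Ref.~\cite{VV}, entails no loss of generality.

That factor is not arbitrary, since it must be a dressed propagator. The function $[1+C\ln^3(1+x/\Lambda^2)]^{-1}$ of Ref.~\cite{VV} is not one. It has a branch point at $s=\Lambda^2$ and a pole at $s=\Lambda^2[1-\exp(-C^{-1/3})]$. For the fitted values $\Lambda=0.19$~GeV and $C=0.010$, both lie below $t_0$. An admissible replacement is
\begin{equation}\label{log}
g(x)=\left[\frac{A+2\ln2}{A+2\ln\bigl(1+\sqrt{1+x/T}\bigr)}\right]^{\gamma},\qquad A=\ln\frac{T}{\Lambda^2}\geqslant\gamma .
\end{equation}
Indeed, for $\operatorname{Im}x>0$ the denominator has real part above $A$ and imaginary part in $(0,\pi)$. Its argument lies in $(0,\pi/A)$, so $\operatorname{Im}g<0$. Hence $g$ is a dressed propagator on $[T,\infty]$, and it has the asymptote required by Eq.~\eqref{deg}.

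All zeros of $F$ off the cut are zeros of $P$. If there are $n_0$ of them, then
\begin{equation}\label{count}
K\geqslant p+1+n_0 .
\end{equation}
This is a counting rule of the Levinson type (cf.\ Ref.~\cite{RPac}). We call a form factor \textit{minimal} if $K=p+1$. In that case $P=F(0)$ is a constant.

\subsection{Accuracy of the narrow-meson approximation}

Fix a range $0\leqslant x\leqslant X$ and define
\begin{equation}
\kappa_k=\frac{1+X/t_{k-1}}{1+X/t_k},\qquad
\varepsilon_k=\frac{\kappa_k^{1/4}-1}{\kappa_k^{1/4}+1}.
\end{equation}

\textbf{Statement 2.} \textit{Assume (A) and (B), and choose integers $J_k\geqslant1$. Each $f_k$ in Eq.~\eqref{fact} can be replaced by a positive sum of at most $J_k$ narrow poles in $I_k$ so that the resulting function $F_{\rm VMD}$ obeys
\begin{equation}\label{err}
\left|\ln\frac{F(x)}{F_{\rm VMD}(x)}\right|\leqslant2\sum_{k=1}^K\operatorname{artanh}\varepsilon_k^{2J_k},\qquad0\leqslant x\leqslant X .
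\end{equation}
If $f_K$ is kept as the renormalization factor, the term $k=K$ is absent and one may take $X=\infty$.}

It suffices to treat one propagator $f$ on $[a,b]$ (cf.\ Ref.~\cite{BBL}). The map
\begin{equation}
z=\frac{u-\kappa^{1/4}}{u+\kappa^{1/4}},\qquad u=\sqrt{\frac{1+x/a}{1+x/b}},
\end{equation}
sends the complement of $[-b,-a]$ in the Riemann sphere onto the unit disk, and $[0,X]$ onto $[-\varepsilon,\varepsilon]$. Let $x_c$ be the point with $z=0$. In the variable $v=1/(s+x_c)$,
\begin{equation}
f(x)=\int\frac{sv\,d\mu}{1+(x-x_c)v}.
\end{equation}
Let $r(x)$ be the $J$-point Gauss quadrature of this integral with respect to the positive measure $sv\,d\mu$. (If $\mu$ is carried by at most $J$ points, take $r=f$.) Then $r$ is a positive sum of poles in $[a,b]$, and $f-r=O(z^{2J})$. Also $r\leqslant f$ for $x\geqslant0$, because the $2J$th derivative in $v$ of $[1+(x-x_c)v]^{-1}$ is non-negative.

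The function $h=\ln(f/r)$ is analytic in the disk. In each half-plane of $x$ the arguments of $f$ and $r$ lie in the same half-open interval of length $\pi$, so $|\operatorname{Im}h|<\pi$. Therefore $|\tanh(h/4)|<1$, and the Schwarz lemma gives $|\tanh(h/4)|\leqslant|z|^{2J}$. On $[0,X]$ this means $0\leqslant h\leqslant4\operatorname{artanh}\varepsilon^{2J}$. Multiplying $r$ by a constant centers this interval, and summing over the windows proves Eq.~\eqref{err}.

The bound does not involve the residues, so cancellations between them do not degrade it. As an illustration, place the window boundaries between the first four $\rho$ mesons, at $\sqrt{t_k}=1.1$, $1.6$ and $1.8$~GeV. With one pole per window, the three finite windows contribute at most $0.22$, $0.018$ and $0.002$ on the entire spacelike axis. The last window contributes at most $0.085$ up to $X=14\text{ GeV}^2$. With two poles per window the total error in that range is below $3\%$.

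\subsection{Optimal bounds on the $Q^2$-evolution}\label{bounds}

We now let the windows be unknown. Denote by $\mathcal M_K$ the set of all products $f_1\cdots f_K$ with arbitrary $t_0\leqslant t_1\leqslant\dots\leqslant t_K=\infty$, only $t_0$ being fixed. By Statement~1, it contains every minimal form factor with $p=K-1$, normalized to $F(0)=1$. By Eq.~\eqref{phase}, its members are exactly the functions
\begin{equation}\label{class}
\ln F(x)=-\int_{t_0}^\infty\varphi(s)k_x(s)\,ds,\qquad\varphi=N+\xi,\quad0\leqslant\xi\leqslant1,
\end{equation}
where $N(s)$ counts the points $t_1,\dots,t_{K-1}$ below $s$. The timelike phase of $F$ is $\pi\varphi$. For every integer $l=0,\dots,K$,
\begin{equation}\label{level}
\varphi(s)\leqslant l\quad\text{for }s<t_l,\qquad\varphi(s)\geqslant l\quad\text{for }s>t_l .
\end{equation}

The bounds will be rational functions
\begin{equation}\label{canon}
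F_*(x)=\prod_{j=1}^m\frac{(1+x/b_j)^{e_j}}{(1+x/a_j)^{n_j}},\qquad
t_0\leqslant a_1<b_1<\dots<a_m<b_m<\infty,
\end{equation}
with $m\geqslant0$, integers $n_j\geqslant1$ and $e_j\in\{0,1\}$. The corresponding step function $\varphi_*$ starts from zero, rises by $n_j$ at $a_j$, and falls by $e_j$ at $b_j$. We call $F_*$ \textit{canonical} if $\varphi_*\leqslant K$. Its \textit{type} is $\tau=-1$ if $\varphi_*(\infty)=K$, and $\tau=+1$ otherwise. Its \textit{index} $\nu$ is $2m$, lowered by one if $a_1=t_0$ and by one if $\tau=-1$. Canonical functions belong to $\mathcal M_K$ (see the appendix).

\textbf{Statement 3.} \textit{Let $S$ be the set of members of $\mathcal M_K$ that take prescribed values at $0<x_1<\dots<x_n$. If $S$ has a single member, that member is canonical. If it has more, then it contains exactly one canonical function $F_+$ of index $n$ and type $+1$, and exactly one, $F_-$, of index $n$ and type $-1$. Every $F\in S$ then obeys
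\begin{equation}\label{env}
F_-(x)\leqslant F(x)\leqslant F_+(x),\qquad x>x_n .
\end{equation}
The two inequalities are reversed each time $x$ passes a data point.}

The key step is to compare an arbitrary $F\in\mathcal M_K$ with a canonical $F_*$. Put $D=\varphi-\varphi_*$. On $(t_0,a_1)$ we have $D\geqslant0$. By Eq.~\eqref{level} with $l=\varphi_*(s)$, the function $D(s)$ vanishes or has the sign of $s-t_{\varphi_*(s)}$. On each interval $(a_j,a_{j+1})$, with $a_{m+1}=\infty$, the step function $\varphi_*$ does not increase, so $s-t_{\varphi_*(s)}$ does not decrease. There is thus a turning point in $[a_j,a_{j+1}]$ before which $D\leqslant0$ and after which $D\geqslant0$. If $\tau=-1$, then $D\leqslant0$ on the whole last interval, and we omit its turning point.

The turning points and the $a_j>t_0$ together form $\nu$ points $c_1\leqslant\dots\leqslant c_\nu\leqslant\infty$. Whatever the windows of $F$ are, we have shown that
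\begin{equation}
D(s)w(s)\geqslant0,\qquad w(s)=\tau\prod_{j=1}^{\nu}(s/c_j-1),
\end{equation}
almost everywhere.

Now take any $\nu+1$ distinct positive points $y_0,\dots,y_\nu$. Expand $w(s)/\prod_i(s+y_i)$ in partial fractions, multiply by $D(s)/s$, and integrate. Since $\int Dk_x\,ds=\ln[F_*(x)/F(x)]$, we obtain
\begin{equation}\label{key}
\tau\sum_{i=0}^{\nu}\frac{W(y_i)}{\prod_{j\neq i}(y_i-y_j)}\ln\frac{F_*(y_i)}{F(y_i)}
=\int_{t_0}^\infty\frac{|D(s)w(s)|\,ds}{s\prod_i(s+y_i)}\geqslant0,
\end{equation}
where $W(y)=y^{-1}\prod_j(1+y/c_j)>0$. Equality holds only for $F\equiv F_*$. This has three consequences.
\begin{enumerate}
\item If $F$ and $F_*$ agree at $\nu+1$ positive points, they are identical.
\item If they agree at $x_1,\dots,x_\nu$ and are not identical, then at every other $x>0$ the difference $F_*(x)-F(x)$ has strictly the sign of $\tau\prod_i(x-x_i)$.
\item If $\tau(-1)^{\nu-i}[F_*(x_i)-F(x_i)]\geqslant0$ for $i=1,\dots,\nu$, then $\tau[F_*(x)-F(x)]\geqslant0$ for all $x>x_\nu$.
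\end{enumerate}
The second consequence proves the inequalities of Statement~3 and the uniqueness of $F_\pm$. Their existence is proved in the appendix. The third consequence deals with experimental errors. A canonical function of index $n$ and type $+1$ that passes through the top of the last error bar, the bottom of the preceding one, and so on, is an upper bound beyond $x_n$ for all members of $\mathcal M_K$ within the error bars. The lower bound is obtained from the opposite ends.

The band closes as data accumulate in a bounded range. Indeed, $|\operatorname{Im}\ln(F_+/F_-)|<K\pi$ in the cut plane, by Eq.~\eqref{class}. The Schwarz lemma, applied to $\tanh[\ln(F_+/F_-)/4K]$ with its zeros at $x_0=0,x_1,\dots,x_n$, gives
\begin{equation}
\left|\ln\frac{F_+(x)}{F_-(x)}\right|\leqslant4K\operatorname{artanh}\prod_{i=0}^n
\left|\frac{\sqrt{t_0+x}-\sqrt{t_0+x_i}}{\sqrt{t_0+x}+\sqrt{t_0+x_i}}\right| .
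\end{equation}

For a nonminimal form factor with nonzero data, Statement~3 applies to $F/P$. The form factor then lies in the union of the bands over the $K-1-p$ coefficients of $P$ not fixed by $F(0)$. For every $K$, the unknown spectral function is thereby replaced by finitely many numbers.

\section{Comparison with data. Discussion and predictions}\label{data}

\subsection{The $\Delta(1232)$}

\subsubsection{Bounds on the magnetic form factor}

For $G_M^*$ we have $p=2$, so its spectral function changes sign at least twice. We adopt the hypothesis that it does so exactly twice, i.e., $K=3$. The pion ansatz of Ref.~\cite{RSB} is minimal in the same sense. The hypothesis is not derived from QCD, and the bounds below provide a test of it.

Put $F=G_M^*/G_M^*(0)$ and $R=G_M^*/3G_D$, where $G_D=(1+x/0.71)^{-2}$ and $x$ is in $\text{GeV}^2$. We take $t_0=0.078\text{ GeV}^2$ and $G_M^*(0)=3.0$ \cite{RP}, neglecting the small error of the latter. The only other inputs are the CLAS values \cite{Ungaro}
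\begin{equation}\label{input}
R(3)=0.634\pm0.009,\qquad R(5)=0.522\pm0.030,
\end{equation}
with errors added in quadrature. They are matched by the canonical functions of index two
\begin{equation}\label{FpFm}
F_+(x)=\frac{1+\beta_+x}{(1+\alpha_+x)^3},\qquad
F_-(x)=\frac{1+\beta_-x}{(1+x/t_0)(1+\alpha_-x)^3},
\end{equation}
where $0<\beta_+<\alpha_+$ and $0<\alpha_-<\beta_-<1/t_0$. The central values give, in $\text{GeV}^{-2}$,
\begin{equation}
(\alpha_+,\beta_+)=(0.944,\,0.102),\qquad(\alpha_-,\beta_-)=(0.553,\,5.41).
\end{equation}
To include the errors, we pass $F_+$ through $R(3)=0.625$, $R(5)=0.552$ and $F_-$ through $R(3)=0.643$, $R(5)=0.492$. Then
\begin{equation}
(\alpha_+,\beta_+)=(1.076,\,0.243),\qquad(\alpha_-,\beta_-)=(0.720,\,9.44).
\end{equation}
These parameters and the bounds in Table~\ref{tab} can be checked by substitution in Eq.~\eqref{FpFm}. No fit is involved.

\begin{table}[h]
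\caption{\label{tab}Bounds on $G_M^*/3G_D$ for $K=3$. The third column covers all form factors within both error bars of Eq.~\eqref{input}. It is not a confidence interval. The measurements in the last column were not used as input.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$Q^2,\text{ GeV}^2$ & central inputs & inputs with errors & experiment\\
\hline
6.0 & 0.476--0.487 & 0.44--0.53 & $0.40\pm0.04$ \cite{Ungaro}\\
6.4 & 0.460--0.475 & 0.42--0.52 & $0.48\pm0.04$ \cite{Villano}\\
7.7 & 0.413--0.443 & 0.37--0.50 & $0.40\pm0.06$ \cite{Villano}\\
10 & 0.348--0.404 & 0.30--0.48 & ---\\
12 & 0.306--0.380 & 0.26--0.47 & ---\\
14 & 0.273--0.363 & 0.23--0.46 & ---\\
\end{tabular}
\end{ruledtabular}
\end{table}

Both Hall~C points lie inside the band that includes the input errors. The last CLAS point is about one standard deviation below it. Most of the width of this band is experimental, so a better measurement near $5\text{ GeV}^2$ would sharpen the prediction.

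The bounds change little if minimality is relaxed as follows. Allow any number of sign changes, and require only the first relation in Eq.~\eqref{class} with $0\leqslant\varphi\leqslant3$. This describes a form factor without zeros whose phase stays between $0$ and $3\pi$. Then $F^{1/3}\in\mathcal M_1$, and Statement~3 gives, for the central inputs and $x>5$,
\begin{equation}
\left[\frac{1+9.717x}{(1+x/t_0)(1+0.5594x)}\right]^3\leqslant F(x)\leqslant\left[\frac{1+0.0257x}{1+0.9251x}\right]^3 .
\end{equation}
At $12\text{ GeV}^2$ this is $0.306\leqslant R\leqslant0.405$.

\subsubsection{Onset of pQCD}

The measured ratio $R_{\rm EM}=-G_E^*/G_M^*$ is negative \cite{Ungaro}, whereas pQCD requires $R_{\rm EM}\to+1$. One of the two form factors must therefore vanish at a spacelike point. By Eq.~\eqref{count} they cannot both be minimal. If $G_M^*$ is minimal, the spectral function of $G_E^*$ changes sign at least three times.

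For a minimal form factor, Eq.~\eqref{fact} separates the logarithmic factor from a part with a pure power expansion:
\begin{equation}
\frac{F(x)}{f_K(x)}=\frac{F(0)\prod_{k=1}^p\langle s\rangle_k}{x^p}
\left[1-\frac{\Lambda_*^2}{x}+O(x^{-2})\right],\qquad
\Lambda_*^2=\sum_{k=1}^p\frac{\langle s^2\rangle_k}{\langle s\rangle_k}\geqslant\sum_{k=1}^p\langle s\rangle_k .
\end{equation}
At fixed mean squared masses, widths can only raise the scale $\Lambda_*^2$. For $p=4$ and the four narrow $\rho$ mesons of Ref.~\cite{VV}, it equals $\sum_km_k^2=9.24\text{ GeV}^2$. This coincides with the transition scale quoted there for the first fit, which can thus be obtained from the meson masses alone.

\subsection{The resonances $N(1440)$, $N(1520)$ and $N(1535)$}

Statements 1--3 apply directly to proton form factors, with no separation of $\rho$ and $\omega$ contributions and no assumption that these mesons are degenerate.

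For spin $1/2$, the amplitude $A_{1/2}$ is a kinematic factor times $H=Q^2G_1+M_N(M_R\pm M_N)G_2$ \cite{VV}, which has $p=2$. For the $N(1535)$ the measured amplitude keeps its sign \cite{CLAS09}, and the smallest class to test is $\mathcal M_3$. For the $N(1440)$ it changes sign \cite{CLAS09}, so $K\geqslant4$. If $K=4$ and the zero is at $x=\bar x$, then $H(x)/[H(0)(1-x/\bar x)]$ belongs to $\mathcal M_4$. For the $N(1520)$, the form factor $F_1$ has $p=3$, and the smallest class is $\mathcal M_4$. We have not evaluated the bands for these resonances.

\section{Conclusion}\label{concl}

Starting from a dispersion relation with finitely many sign changes, we have turned the QCD-inspired VMD model into an exact representation with controlled approximations.
\begin{enumerate}
\item The form factor is a polynomial times one dressed propagator for each window of constant sign. The pQCD power fixes the degree of the polynomial, and the last propagator carries the logarithms.
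\item Narrow mesons approximate this product with the relative error \eqref{err}, which falls geometrically with the number of poles per window.
\item For the minimal number of sign changes, any consistent set of data determines optimal upper and lower bounds at all $Q^2$. They do not depend on a choice of meson spectrum or of logarithmic interpolation.
\end{enumerate}

We have not made a new global fit of the helicity amplitudes. The numbers in Table~\ref{tab} are conditional on assumption (A) and on minimality. A measurement clearly outside the band would reveal additional sign changes or a significant anomalous cut. Including that cut, and using the known two-pion phase to constrain the first window, are natural next steps.

\appendix*

\section{Existence and optimality of the bounds}

\subsection{Canonical functions belong to $\mathcal M_K$}

For the function \eqref{canon}, let $\xi_*=1$ on the intervals $(a_j,b_j)$ and $\xi_*=0$ elsewhere. If $\tau=-1$, then $e_m=0$, and we extend the last interval to infinity. The difference $N_*=\varphi_*-\xi_*$ jumps by $n_j-1\geqslant0$ at $a_j$, and by $1-e_j\geqslant0$ at each finite right endpoint $b_j$. It is therefore a nondecreasing integer-valued function, and its final value is at most $K-1$. This is a decomposition of the form \eqref{class}. In it, $\xi_*$ switches between $0$ and $1$ exactly $\nu$ times in $(t_0,\infty)$.

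\subsection{Existence of $F_\pm$}

Let $S$ be nonempty and fix $x_{n+1}>x_n$. The ordered points $t_1,\dots,t_{K-1}$ range over a compact subset of $[t_0,\infty]^{K-1}$, and the functions $0\leqslant\xi\leqslant1$ form a weak-$*$ compact set. Since $k_x$ is integrable,
\begin{equation}
\ln F(x)=-\sum_{k=1}^{K-1}\ln(1+x/t_k)-\int_{t_0}^\infty\xi k_x\,ds
\end{equation}
depends continuously on both. Hence $F(x_{n+1})$ attains its maximum and its minimum on $S$. Let $F_*$ be either extremal function.

Take \textit{any} decomposition $\varphi_*=N+\xi$ of the form \eqref{class}, and keep $N$ fixed. As $\tilde\xi$ varies between $0$ and $1$, the vectors with components $\int\tilde\xi k_{x_i}ds$, $i=1,\dots,n+1$, fill a convex subset of $\mathbb R^{n+1}$. The vector of $\xi$ is not an interior point, for otherwise $F(x_{n+1})$ could be moved both ways within $S$. There is thus a supporting vector $\lambda\neq0$ such that $\xi$ maximizes
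\begin{equation}
\int\tilde\xi(s)\sum_{i=1}^{n+1}\lambda_ik_{x_i}(s)\,ds
=\int\frac{\tilde\xi(s)\,q(s)\,ds}{s\prod_{i=1}^{n+1}(s+x_i)} .
\end{equation}
Here $q$ is a nonzero polynomial of degree at most $n$. So, almost everywhere, $\xi=1$ where $q>0$ and $\xi=0$ where $q<0$. In every decomposition of $\varphi_*$, therefore, $\xi$ takes only the values $0$ and $1$ and switches at most $n$ times.

It follows that $\varphi_*$ is an integer-valued step function between $0$ and $K$. It can fall only where $\xi$ switches from $1$ to $0$, and only by one unit. Between two falls $\xi$ switches back to $1$, and $\varphi_*$ rises there. Hence $F_*$ is canonical. Applying the preceding paragraph to the decomposition $N_*+\xi_*$ gives $\nu\leqslant n$.

If $\nu<n$, the first consequence of Eq.~\eqref{key} shows that $S=\{F_*\}$. If $S$ has more than one member, both extremal functions therefore have $\nu=n$. By the second consequence, the maximizer has $\tau=+1$ and the minimizer has $\tau=-1$. This completes the proof of Statement~3.

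\subsection{The pQCD logarithm does not narrow the band}

The functions $F_\pm$ do not themselves obey (C), and their multiple poles are limits of neighboring poles with opposite residues. We show that for any $\gamma>0$ they are limits of minimal form factors obeying (A)--(C) with $p=K-1$.

Take any $f_1\cdots f_K\in\mathcal M_K$ and a small $\eta>0$. In each $\mu_k$ move the mass at $s$ to $(1+k\eta)\min(s,1/\eta)$, with $s$ in $\text{GeV}^2$. The measures now lie in disjoint bounded intervals in increasing order. Next replace $f_K$ by $(1-\eta)f_K+\eta g$, where $g$ is given by Eq.~\eqref{log} with $T$ above all these intervals. By Eq.~\eqref{conv} the product obeys (A) and (B), and it has the asymptote \eqref{pQCD}. As $\eta\to0$, it converges to the original function uniformly on every bounded range of $x\geqslant0$.

Consequently, once the data are allowed an arbitrarily small tolerance, no band narrower than that of Statement~3 is valid for all minimal form factors, even if $\gamma$ is prescribed.

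\begin{thebibliography}{99}
\bibitem{Ungaro} M.~Ungaro \textit{et al.} (CLAS Collaboration), Phys. Rev. Lett. \textbf{97}, 112003 (2006).
\bibitem{CLAS09} I.~G.~Aznauryan \textit{et al.} (CLAS Collaboration), Phys. Rev. C \textbf{80}, 055203 (2009).
\bibitem{RP} G.~Ramalho and M.~T.~Pe\~na, Prog. Part. Nucl. Phys. \textbf{136}, 104097 (2024).
\bibitem{Villano} A.~N.~Villano \textit{et al.}, Phys. Rev. C \textbf{80}, 035203 (2009).
\bibitem{CLAS12} I.~G.~Aznauryan \textit{et al.}, Int. J. Mod. Phys. E \textbf{22}, 1330015 (2013).
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D \textbf{22}, 2157 (1980).
\bibitem{Carlson} C.~E.~Carlson, Phys. Rev. D \textbf{34}, 2704 (1986).
\bibitem{VV} G.~Vereshkov and N.~Volchanskiy, Phys. Rev. D \textbf{76}, 073007 (2007).
\bibitem{KMFF} M.~I.~Krivoruchenko, B.~V.~Martemyanov, A.~Faessler, and C.~Fuchs, Ann. Phys. (N.Y.) \textbf{296}, 299 (2002).
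\bibitem{Adam} C.~Adamu\v{s}\v{c}\'in, A.~Z.~Dubni\v{c}kov\'a, S.~Dubni\v{c}ka, R.~Pek\'arik, and P.~Weisenpacher, arXiv:hep-ph/0203175.
\bibitem{BHM} M.~A.~Belushkin, H.-W.~Hammer, and U.-G.~Mei{\ss}ner, Phys. Rev. C \textbf{75}, 035202 (2007).
\bibitem{KLM} W.~Kr\"umpelmann, Y.-H.~Lin, and U.-G.~Mei{\ss}ner, arXiv:2608.10907.
\bibitem{Aung} M.~M.~Aung, S.~Leupold, E.~Perotti, and Y.~Yan, arXiv:2401.17756.
\bibitem{MRB} P.~Masjuan, E.~Ruiz Arriola, and W.~Broniowski, Phys. Rev. D \textbf{87}, 014005 (2013).
\bibitem{RSB} E.~Ruiz Arriola, P.~Sanchez-Puertas, and W.~Broniowski, arXiv:2604.09185.
\bibitem{KN} M.~G.~Krein and A.~A.~Nudelman, \textit{The Markov Moment Problem and Extremal Problems} (American Mathematical Society, Providence, 1977).
\bibitem{BGM} G.~A.~Baker and P.~Graves-Morris, \textit{Pad\'e Approximants}, 2nd ed. (Cambridge University Press, Cambridge, 1996).
\bibitem{ACD} B.~Ananthanarayan, I.~Caprini, and D.~Das, arXiv:1810.09265.
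\bibitem{AKR} J.~Albert, D.~Kosva, and L.~Rastelli, arXiv:2606.19420.
\bibitem{HP} R.~J.~Hill and G.~Paz, Phys. Rev. D \textbf{82}, 113005 (2010).
\bibitem{Omnes} R.~Omn\`es, Nuovo Cimento \textbf{8}, 316 (1958).
\bibitem{DLLS} A.~Dijksma, H.~Langer, A.~Luger, and Yu.~Shondin, Integr. Equ. Oper. Theory \textbf{36}, 121 (2000).
\bibitem{HW} S.~Hassi and H.~L.~Wietsma, arXiv:1312.7248.
\bibitem{BBL} B.~Beckermann, J.~Bisch, and R.~Luce, arXiv:2106.05098.
\bibitem{JS} H.~F.~Jones and M.~D.~Scadron, Ann. Phys. (N.Y.) \textbf{81}, 1 (1973).
\bibitem{RPac} F.~Rosini and S.~Pacetti, arXiv:2604.09207.
\end{thebibliography}

\end{document}
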